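\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Critical points in arbitrary codimension]{Rigidity of smooth maps with finitely many critical points in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth map with finitely many critical points from an elliptic manifold, for instance a homogeneous space of a compact Lie group, to a manifold of smaller dimension $n\geq 3$ is a homotopy fibration, unless the target is covered by a rational cohomology sphere or projective space. There is no bound on the codimension. For an arbitrary source, we show how the Milnor numbers are constrained by loop space homology. In the same dimensions, aspherical manifolds admit such maps only to aspherical manifolds.
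\end{abstract}

\subjclass{57 R 45, 58 K 05, 57 R 70, 55 P 35, 55 R 05}

\maketitle

\section{Introduction}

Let $\varphi(M,N)$ be the least number of critical points of a smooth map between the closed manifolds $M^m$ and $N^n$. Church and Timourian \cite{CT} asked for which pairs this number is finite and non-zero. In small codimension the problem is rigid, by the work of Andrica and Funar \cite{AF} for $m-n\leq 3$ and of Funar \cite{F2} for $m\leq 2n-1$. Outside a short list of dimensions, a map with finitely many cone-like critical points exists only if $M$ is a topological fiber bundle over $N$, and then $\varphi(M,N)\leq 1$. Here a critical point is \emph{cone-like} if it has a neighborhood in its fiber which is a cone over a closed manifold. Isolated critical points of real analytic maps are cone-like.

These results rest on a local fact, namely that the Milnor fibers are contractible. This fails as soon as $m\geq 2n$ (see \cite{AHSS,FP}). In that range there are constructions of examples \cite{FP} and some sufficient conditions for $\varphi$ to be infinite \cite{FP,PP}, but we know of no general structure theorem.

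Our purpose is to prove rigidity in every codimension, with a global hypothesis in place of the bound on $m$. We use the following terms, where a tilde denotes the universal cover.
\begin{itemize}
\item A map is a \emph{homotopy fibration} if the inclusion of its regular fiber $F$ into its homotopy fiber $\Phi$ is a homotopy equivalence.
\item $M$ is \emph{elliptic} if $\pi_1(M)$ is virtually polycyclic and, over every field, the Betti numbers of the loop space $\Omega\wt M$ are finite and grow subexponentially.
\item $N$ is \emph{monogenic} over a field $k$ if $\wt N$ is compact and the algebra $H^*(\wt N;k)$ is generated by one element, as for spheres and projective spaces.
\end{itemize}

\begin{theorem}\label{main}
Let $M^m$ and $N^n$ be closed connected manifolds with $m>n\geq 3$. Assume that $M$ is elliptic and that $N$ is not monogenic over $\Q$. Let $f:M\to N$ be a smooth map with finitely many critical points.
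\begin{enumerate}
\item The map $f$ is a homotopy fibration.
\item If the critical points are cone-like and $m-n\geq 6$, then $f$ is homotopic to the projection of a topological fiber bundle, and also to a smooth map with at most one critical point. In particular $\varphi(M,N)\in\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Corollary \ref{ell} and Proposition \ref{cone}.
\end{proof}

Behind this theorem is a result about arbitrary sources. Let $D\subset N$ be a closed ball containing the critical values in its interior. Put $W=f^{-1}(D)$ and take $F$ over a point of $\partial D$. The \emph{Milnor numbers} of $f$ over $k$ are
\[ \mu_j=\dim H_{j+1}(W,F;k), \qquad \mu(t)=\sum_j\mu_jt^j .\]
For a real analytic map, $\mu_j$ is the sum of the $j$-th reduced Betti numbers of the Milnor fibers. We write $P_X(t)$ for the Poincar\'e series of $X$ over $k$.

\begin{theorem}\label{general}
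Let $f:M^m\to N^n$ be a smooth map of closed connected manifolds with finitely many critical points, where $m>n\geq 3$. Assume that $N$ is not monogenic over $k$.
\begin{enumerate}
\item There is an isomorphism $H_*(\Phi,F;k)\cong H_*(W,F;k)\otimes H_*(\Omega N;k)$. Hence $\mu=0$ if and only if $H_*(\Phi;k)$ is finite dimensional, a condition which depends only on the homotopy class of $f$.
\item If $M$ and $N$ are simply connected then, coefficient by coefficient,
\[ P_{\Omega N}(t)\,\bigl(1+\mu(t)P_{\Omega M}(t)\bigr)\leq P_F(t)\,P_{\Omega M}(t). \]
\item If $H_*(\wt M;k)$ is finite dimensional and $\mu\neq 0$, then one of the following holds:
\begin{enumerate}
\item $\pi_1(M)$ is finite and $P_{\Omega\wt M}$ has radius of convergence less than $1$;
\item $\wt N$ is $k$-acyclic and the kernel of $\pi_1(M)\to\pi_1(N)$ is not of type $FP_\infty$ over $k$.
\end{enumerate}
\end{enumerate}
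\end{theorem}

For monogenic targets we find an obstruction of another kind, in terms of cup products (Proposition \ref{cup}). It leads to statements with no hypothesis on the topology of the target.

\begin{theorem}\label{targets}
Let $M^m$ and $N^n$ be closed connected manifolds with $m>n\geq 3$.
\begin{enumerate}
\item If $M$ is a sphere or a projective space and $\varphi(M,N)$ is finite, then $\wt N$ is compact and $H^*(\wt N;\Z)$ is a truncated polynomial ring on one generator.
\item If $M$ is aspherical and $\varphi(M,N)$ is finite, then $N$ is aspherical.
\item If $7\leq n\leq r$, then $\varphi(\CP^r,N)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Homogeneous spaces and biquotients of compact Lie groups are elliptic, since the loop homology of a compact Lie group grows polynomially. Tori, nilmanifolds and infrasolvmanifolds are elliptic too. For these the hypothesis on $N$ in Theorem \ref{main} is superfluous, by Theorem \ref{targets}(2).
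\item In general the hypothesis on $N$ is needed. One has $\varphi(S^4,S^3)=\varphi(S^8,S^5)=2$ by \cite{AF}. Composing with a Hopf fibration gives a map $S^8\to\CP^2$ with finitely many critical points, and products of $4$-spheres admit such maps to $S^3$ by \cite{FP}. None of these maps is a homotopy fibration.
\item The hypothesis on $M$ is needed as well. For $n\in\{3,5,9\}$ and $N$ a connected sum of copies of $S^1\times S^{n-1}$, the number $\varphi(M^{2n-2},N)$ takes arbitrarily large finite values \cite{FPZ}. See also \cite{F1}.
\item The proofs use the inertness of the top cell of $N$, discovered over $\Q$ by Halperin and Lemaire \cite{HL}. Theorem \ref{general}(1) has two precursors. Dimca, Papadima and Suciu \cite{DPS} obtained free modules of vanishing cycles for holomorphic maps to curves of positive genus. Beben and Theriault \cite{BT} described the homotopy fibers associated with inert cell attachments.
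\end{enumerate}
\end{remark}

Sections 2 and 3 contain the facts that we need about the critical points and about the target. Theorems \ref{general} and \ref{main} are proved in sections 4 and 5, and Theorem \ref{targets} in section 6.

From now on $f:M^m\to N^n$ is a smooth map of closed connected manifolds with finitely many critical points, $m>n\geq 3$, and $d=m-n$. Homology has coefficients in the field $k$ unless others are indicated. The critical points are assumed cone-like only in section 5.

\section{Local contributions of the critical points}

The set of regular values is connected, and over it $f$ is a fiber bundle. Fix $y\in\partial D$ and put $F=f^{-1}(y)$ and $N_0=N-{\rm int}(D)$.

Let $c_1,\dots,c_r$ be the critical values. Around the critical points $x$ choose disjoint smooth closed balls $B_x\subset{\rm int}(W)$, each meeting only one singular fiber. By Sard's theorem we can take $\partial B_x$ transverse to that fiber. Let $D_i$ be a small disk around $c_i$, let $y_i\in\partial D_i$, and set
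\[ W_i=f^{-1}(D_i),\quad F_i=f^{-1}(y_i),\quad U_x=B_x\cap W_i,\quad V_x=B_x\cap F_i \quad (f(x)=c_i). \]
If $D_i$ is small enough, then $f|_{\partial B_x}$ is a submersion over $D_i$. By Ehresmann's theorem, the closure of $W_i-\bigcup U_x$ is then a product $F_i'\times D_i$ on which $f$ is the projection.

Given a fibration $\E$ over $W$ or $M$, and a space $A$ mapping to its base, we denote by $A_\E$ the pull-back of $\E$ to $A$.

\begin{proposition}\label{local}
\begin{enumerate}
\item For every fibration $\E$ over $W$, and any coefficients, there is an isomorphism, natural in $\E$,
\[ H_*(W_\E,F_\E)\cong\bigoplus_x H_*\bigl((U_x,V_x)\times \E_x\bigr). \]
The same holds for local systems on $W$. Cap products with cohomology classes of $W$ of positive degree vanish on $H_*(W,F)$, for all local coefficients.
\item $H_j(W,F)=0$ unless $n-1\leq j\leq d+1$.
\item If the Milnor numbers vanish over $\Fp$ for every prime $p$, then $f$ is a homotopy fibration.
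\end{enumerate}
\end{proposition}
\begin{proof}
(1) Join $y$ to the points $y_i$ by arcs in $D-\bigcup{\rm int}(D_i)$ which meet only at $y$, and let $A$ be their union. The deformation retraction of $D$ onto $A\cup\bigcup D_i$ lifts to $W$, and $f^{-1}(A)$ deformation retracts onto $F$. By excision, $H_*(W_\E,F_\E)$ is the sum of the corresponding groups of the pairs $(W_i,F_i)$. Moreover $W_i$ deformation retracts onto $F_i\cup\bigcup U_x$. A second excision gives the formula, because $\E$ is trivial over each ball $B_x$. The isomorphism is induced by inclusions, and classes of positive degree restrict to zero on $B_x$. This gives the assertion on cap products.

(2) Apart from finitely many points, $f^{-1}(c_i)$ is a submanifold of codimension $n$. Its complement in $W_i$ deformation retracts onto $\partial W_i$. By general position the pair $(W_i,\partial W_i)$ is $(n-1)$-connected, and by duality $H_j(W_i)=0$ for $j>d$. The pair $(\partial W_i,F_i)$ is $(n-2)$-connected, since $\partial W_i$ fibers over $S^{n-1}$. Both bounds follow.

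(3) The finitely generated groups $H_*(U_x,V_x;\Z)$ vanish. By (1), the inclusion $F\to W$ is a homology isomorphism for all local coefficients. Thus it is bijective on components, and on each of them it induces a surjection of fundamental groups with perfect kernel. Removing the singular fibers from $W$ does not change these fundamental groups, as $n\geq 3$. The kernel is therefore a quotient of $\pi_2(D-\{c_1,\dots,c_r\})$. Being abelian and perfect, it is trivial, and $F\to W$ is a homotopy equivalence.

Consequently the map of pairs $(W,\partial W)\to(D,\partial D)$ is an equivalence on homotopy fibers. The same is true over $(N_0,\partial D)$, where $f$ is a bundle. By Puppe's theorem \cite{Pu}, the map of the homotopy push-outs, which is $f$, has the same homotopy fiber $F$.
\end{proof}

\begin{remark}\label{covers}
As $f$ is a bundle with compact fiber over $N_0$, the image of $\pi_1(M)$ has finite index in $\pi_1(N)=\pi_1(N_0)$. After lifting $f$ to a finite cover of $N$ we may assume that it is surjective on $\pi_1$, and then $F$ is connected. By Proposition \ref{local}(1) this lift has the same Milnor numbers. Passing to a finite cover of $M$ multiplies them by the degree.
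\end{remark}

\section{Loops in a punctured manifold}

The hypothesis on $N$ enters through the following statement. For $k=\Q$ and $N$ simply connected it is due to Halperin and Lemaire \cite{HL}; see \cite{BCHST} for results after localization away from certain primes. We need every prime, so we give a proof.

\begin{proposition}\label{inert}
If $N$ is not monogenic over $k$, then $H_*(\Omega N_0)\to H_*(\Omega N)$ is surjective.
\end{proposition}

We shall use McCleary's theorem \cite{McC}: if the cohomology algebra of a simply connected finite complex needs at least two generators, then the Betti numbers of its loop space are unbounded. A proof valid over all fields is in \cite{Sa}.

\begin{proof}
Since $\pi_1(N_0)=\pi_1(N)$, we may pass to universal covers. If $\wt N$ is not compact, it has the homotopy type of a complex of dimension at most $n-1$. The inclusion $\wt N_0\to\wt N$ is $(n-1)$-connected, so it has a homotopy section and we are done. If $\wt N$ is compact, the lifts of $D$ are contained in a single ball. Thus we can assume that $N$ is simply connected.

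Let $EG\to N$ be a principal bundle with contractible total space, whose group $G\simeq\Omega N$ acts on the left. Then $H=H_*(G)$ is a connected Hopf algebra of finite type. A superscript $+$ will denote the part of positive degree. Let $X$ be the complement of the diagonal in $N\times N$, and let $C$ be its preimage in $EG\times EG$. The group $G\times G$ acts on $C$.

The second projection $C\to EG$ is a bundle whose fiber is the part of $EG$ lying over the complement of a point of $N$. Hence $C$ is simply connected and, by excision,
\[ \wt H_j(C)\cong H_{j+1}\bigl(G\times(D,\partial D)\bigr). \]
So $\wt H_*(C)$ is a free module over $H\otimes 1$ on one spherical class $z$ of degree $n-1$. By symmetry it is also free on $z$ over $1\otimes H$.

\begin{lemma}\label{lambda}
If $H_*(\Omega X)\to H\otimes H$ is not surjective, then there is a non-zero homomorphism of $H\otimes H$-modules $\lambda:(H\otimes H)^+\to\wt H_*(C)$ which lowers degrees by some $\tau\geq 0$.
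\end{lemma}
\begin{proof}
Let $E\Gamma\to X$ be a principal bundle with contractible total space, whose group $\Gamma\simeq\Omega X$ acts on the right. The space $Y=C\times_XE\Gamma$ carries commuting actions of $G\times G$ and $\Gamma$. The orbit map $G\times G\to Y$ of a base point $o$ is an equivalence, so that $H_*(Y)=H\otimes H$ as a module. The image of $H_*(\Omega X)$ is the image of the homology of the fiber $o\cdot\Gamma$ of $Y\to C$.

Let $\cF_s$ be the Serre filtration of the singular chains of $Y$ associated with $Y\to C$, so that $E^2_{s,j}=H_s(C)\otimes H_j(\Gamma)$. Every chain of dimension at most $s$ lies in $\cF_s$. Chains of $\Gamma$ preserve the filtration, while $i$-chains of $G\times G$ raise it by at most $i$. By hypothesis there is a least $\tau\geq0$ such that $E^\infty_{s,\tau}\neq 0$ for some $s>0$. Then
\begin{equation}\label{filt}
\text{every class in $H_i(Y)$ has filtration at most $\max(i-\tau,0)$.}
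\end{equation}

We claim that no non-zero differential ends at a position $(s,\tau)$ with $s>0$. Lift a sphere representing $z$ to a chain $\sigma$ of $Y$ with $\partial\sigma=o\cdot w$, where $w$ is an $(n-2)$-cycle of $\Gamma$. For $p>0$, the column $E^2_{p,*}$ is spanned by the classes of the chains $a\cdot\sigma\cdot v$. Here $a$ is a cycle of $G\times 1$ of dimension $i=p-n+1$ and $v$ is a cycle of $\Gamma$. The boundary of such a chain is $\pm(a\cdot o)\cdot wv$.

By (\ref{filt}) we can write $a\cdot o=a'+\partial b$ with $a'\in\cF_{\max(i-\tau,0)}$. The chain $b\cdot wv$ has filtration at most $i+1<p$. Subtracting it, with the appropriate sign, we obtain a representative of the same class of $E^2$ whose boundary is $\pm a'\cdot wv$. Therefore a non-zero differential which leaves column $p$ and ends in a positive column has length at least $n-1+\tau$. It ends in a row of height at least $n-2+\tau>\tau$, as claimed.

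Thus $E^\infty_{s,\tau}\subset H_s(C)\otimes H_\tau(\Gamma)$ for $s>0$. For $u\in H_i(Y)$ with $i>\tau$, let $\Lambda(u)$ be the class of $u$ in $E^\infty_{i-\tau,\tau}$. For $0<i\leq\tau$, put $\Lambda(u)=0$. We get a non-zero map
\[ \Lambda:(H\otimes H)^+\to\wt H_*(C)\otimes H_\tau(\Gamma). \]

Let $g\in H\otimes H$ be homogeneous. If $i>\tau$, then $\Lambda(gu)=g\Lambda(u)$, because $g$ acts on the spectral sequence. If $0<i\leq\tau$, then $u=o\cdot v$ for some $v\in H_i(\Gamma)$, by (\ref{filt}). So $gu=(g\cdot o)\cdot v$ has filtration at most $\max(|g|-\tau,0)$, and $\Lambda(gu)=0$. Hence $\Lambda$ is a homomorphism of modules. We obtain $\lambda$ by applying a suitable linear form on $H_\tau(\Gamma)$.
\end{proof}

\begin{lemma}\label{bounded}
If such a homomorphism $\lambda$ exists, then the numbers $\dim H_j$ are bounded.
\end{lemma}
\begin{proof}
For $a\in H^+$ set $\lambda_1(a)=\lambda(a\otimes 1)$ and $\lambda_2(a)=\lambda(1\otimes a)$. These maps are not both zero. Computing $\lambda(a\otimes b)$ in two ways gives
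\begin{equation}\label{comm}
(1\otimes b)\,\lambda_1(a)=\pm(a\otimes 1)\,\lambda_2(b),\qquad a,b\in H^+ .
\end{equation}
Let $q$ be the least degree in which one of them is non-zero. By symmetry, assume that $\lambda_2(b_0)=(c\otimes 1)z\neq 0$ with $|b_0|=q$. Let $K$ be the Hopf subalgebra generated by the elements of degree less than $q$. Since $|c|=q-\tau-n+1<q$, we have $c\in K$, and (\ref{comm}) yields $K^+c=0$.

It is standard that $K$ is then finite dimensional and that $c$ spans its top degree. Indeed, let $\Delta$ be the coproduct and $\chi$ the antipode. For $a\in K^+$ the element $1\otimes a-\chi(a)\otimes 1$ lies in the left ideal generated by $\Delta(K^+)$, so that $(1\otimes a)\Delta c=(\chi(a)\otimes 1)\Delta c$. Compare the components in $K_{|c|}\otimes K_{|a|}$. They show that $a=0$ if $|a|>|c|$, and that $a\in kc$ if $|a|=|c|$. In particular, the elements of $K$ killed on the left by $K^+$ are exactly the multiples of $c$.

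By \cite{MM}, $H$ is free as a left and as a right $K$-module. On either side, the number $h_j$ of basis elements of degree $j$ is $\dim(H/HK^+)_j$. Let $a\in H_j$ with $j>0$. If $\lambda_1(a)=0$, then $ac=0$ by (\ref{comm}), and so $a\in HK^+$. Thus $\lambda_1$ has rank at least $h_j$ on $H_j$.

On the other hand, write $\lambda_1(a)=(1\otimes u)z$, where $|u|=j-q+|c|$. From (\ref{comm}) we get $K^+u=0$, that is $u\in cH$. Thus the rank is at most $h_{j-q}$. We conclude that $h_j\leq h_{j-q}$ for all $j>0$. Therefore $h_j\leq 1$ and $\dim H_j\leq\dim K$.
\end{proof}

By the two lemmas and McCleary's theorem, $H_*(\Omega X)\to H\otimes H$ is surjective. For $b$ in a homogeneous basis of $H$, choose $s_b\in H_*(\Omega X)$ with image $1\otimes b$. The second projection gives a principal fibration $\Omega N_0\to\Omega X\to\Omega N$ which is surjective in homology. Its spectral sequence collapses, and the $s_b$ generate $H_*(\Omega X)$ as a module over $H_*(\Omega N_0)$. If $H'\subset H$ is the image of $H_*(\Omega N_0)$, the image of $H_*(\Omega X)$ is therefore $H'\otimes H$. Hence $H'=H$.
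\end{proof}

\begin{remark}\label{fields}
Suppose that $N$ is monogenic over $\Fp$. Then $H^*(\wt N;\Fp)$ is never non-zero in two consecutive degrees, so the integral cohomology has no $p$-torsion and the generator lifts. It follows that $N$ is monogenic over $\Q$. For the same reason, if $N$ is monogenic over every $\Fp$, then $H^*(\wt N;\Z)=\Z[x]/(x^{h+1})$ for some $x$ and $h$.
\end{remark}

\section{The homotopy fiber}

Let $\Pi$ be the space of Moore paths in $N$ ending at $y$, which fibers over $N$ by the initial point. We take $\Phi=M\times_N\Pi$, with $F$ embedded by means of the path of length zero. For a fibration $\E$ over $M$, the space $\Phi_\E$ is the homotopy fiber of $\E\to N$. Our principal tool is the following computation.

\begin{proposition}\label{fiber}
Assume that $N$ is not monogenic over $k$. For every fibration $\E$ over $M$ there is an isomorphism, natural in $\E$,
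\[ H_*(\Phi_\E,F_\E)\cong H_*(W_\E,F_\E)\otimes H_*(\Omega N). \]
If the total space $\E$ is contractible, then $\Phi_\E\simeq\Omega N$ and $H_*(F_\E)\to H_*(\Phi_\E)$ is surjective.
\end{proposition}
\begin{proof}
Let $\Pi_0\subset\Pi$ consist of the paths starting in $N_0$, and $\Pi'\subset\Pi_0$ of the paths contained in $N_0$. The space $\Pi'$ is contractible. The space $\Pi_0$ is the homotopy fiber of $N_0\to N$, so it is simply connected. Let $\Phi^0_\E$ and $\Phi'_\E$ be the parts of $\Phi_\E$ over $\Pi_0$ and $\Pi'$. The projection $\Phi^0_\E\to\Pi_0$ is a fibration with fiber $F_\E$. In particular $F_\E\to\Phi'_\E$ is an equivalence.

For $v\in D$ let $\sigma_v$ be the segment from $v$ to $y$, parametrized by arc length. The formula $(v,\omega)\mapsto\sigma_v\cdot\omega$ defines a map of triples
\[ (D,\partial D,y)\times\Omega N_0\to(\Pi,\Pi_0,\Pi'), \]
which is covered by a map
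\[ (W_\E,(\partial W)_\E,F_\E)\times\Omega N_0\to(\Phi_\E,\Phi^0_\E,\Phi'_\E). \]
By Proposition \ref{inert} there are cycles of $\Omega N_0$ whose classes form a basis of $H_*(\Omega N)$. Let $S$ be their span, a chain complex with zero differential. Taking cross products, we obtain a map of short exact sequences with the components
\begin{align*}
\alpha_1&:C_*((\partial W)_\E,F_\E)\otimes S\to C_*(\Phi^0_\E,\Phi'_\E),\\
\alpha_2&:C_*(W_\E,F_\E)\otimes S\to C_*(\Phi_\E,\Phi'_\E),\\
\alpha_3&:C_*(W_\E,(\partial W)_\E)\otimes S\to C_*(\Phi_\E,\Phi^0_\E).
\end{align*}

The segments $\sigma_v$ trivialize $\Pi$ over $D$ up to fiber homotopy. By excision and the choice of $S$, the map $\alpha_3$ is a homology isomorphism. In the same way $H_*(D,\partial D)\otimes S\cong H_*(\Pi,\Pi_0)$. As the pairs $(D,y)$ and $(\Pi,\Pi')$ are acyclic, we deduce that
\begin{equation}\label{base}
H_*(\partial D,y)\otimes S\to H_*(\Pi_0,\Pi')
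\end{equation}
is an isomorphism.

Give the target of $\alpha_1$ the Serre filtration over $\Pi_0$. Filter its source by the sum of the Serre filtration over $\partial D$ and the degree in $S$. Then $\alpha_1$ preserves the filtrations. Both bases are simply connected, so the map on the $E^2$ terms is (\ref{base}) tensored with $H_*(F_\E)$. Hence $\alpha_1$ is a homology isomorphism, and so is $\alpha_2$ by the five lemma. The complex $S$ does not depend on $\E$, which gives the naturality.

Finally, let $\E$ be contractible and pick $e\in F_\E$. The map $\omega\mapsto(e,\omega)$ is the inclusion of a fiber of $\Phi_\E\to\E$, hence an equivalence $\Omega N\to\Phi_\E$. It sends $\Omega N_0$ into $\Phi'_\E\simeq F_\E$, and Proposition \ref{inert} gives the surjectivity.
\end{proof}

We will use a standard observation about a simply connected manifold $Z$:
\begin{equation}\label{corner}
\text{if $H_j(\Omega Z)=0$ for all large $j$, then $Z$ is $k$-acyclic.}
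\end{equation}
Otherwise the upper right corner of the spectral sequence of the path fibration would survive.

\begin{proof}[Proof of Theorem \ref{general}]
(1) Take $\E=M$ in Proposition \ref{fiber}. The space $H_*(\Omega N)$ is infinite dimensional: in degree zero if $\pi_1(N)$ is infinite, and by (\ref{corner}) otherwise.

(2) Let $\E$ be the path fibration of $M$. Propositions \ref{local}(1) and \ref{fiber} give an exact sequence
\[ 0\to H_{*+1}(W,F)\otimes H_*(\Omega M)\otimes H_*(\Omega N)\to H_*(F_\E)\to H_*(\Omega N)\to 0. \]
So the left-hand side of the inequality is the Poincar\'e series of $F_\E$. The spectral sequence of $\Omega M\to F_\E\to F$ has constant coefficients, and it bounds this series by $P_FP_{\Omega M}$.

(3) By Remark \ref{covers} we can assume that $\pi=\pi_1(M)$ maps onto $\pi_1(N)$. Let $\kappa$ be the kernel. The fiber $\wt F$ and the homotopy fiber $\wt\Phi$ of the lift $\wt M\to\wt N$ are regular coverings of $F$ and $\Phi$ with group $\kappa$. (They need not be simply connected.)

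Suppose first that $\pi$ is finite, and replace $M$ and $N$ by their universal covers. If $P_{\Omega M}$ converges on $(0,1)$, then (2) gives $\mu(t)P_{\Omega N}(t)\leq P_F(t)$ on this interval. Letting $t$ tend to $1$, we find that $H_*(\Omega N)$ is finite dimensional, contrary to (\ref{corner}). So (a) holds.

Suppose next that $\pi$ is infinite. We begin by showing that the following three conditions cannot hold together:
\begin{equation}\label{three}
\text{$\pi_1(N)$ is infinite,\quad $\Omega\wt N$ has finite Betti numbers,\quad $\kappa$ is $FP_\infty$ over $k$.}
\end{equation}
Indeed, the second condition and the fibration $\Omega\wt N\to\wt\Phi\to\wt M$ show that $\wt\Phi$ has finite Betti numbers. By the third condition and the Cartan--Leray spectral sequence, so does $\Phi$. But by (1) the group $H_{j+1}(\Phi,F)$ contains $H_{j+1}(W,F)\otimes k[\pi_1(N)]$, which is infinite dimensional when $\mu_j\neq 0$.

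\emph{The case where $\kappa$ is finite.} Then $\pi_1(N)$ is infinite and $\wt F$ is compact. Let $\E$ be the path fibration of $M$, which is also that of $\wt M$. The part of $F_\E$ lying in one component of $\Phi_\E\simeq\Omega N$ fibers over a copy of $\wt F$ with fiber $\Omega\wt M$, so it has finite Betti numbers. By Proposition \ref{fiber} its homology maps onto $H_*(\Omega\wt N)$. Thus (\ref{three}) holds, and this case does not occur.

\emph{The case where $\kappa$ is infinite.} Let $\E$ be the covering $\wt M\to M$. By naturality,
\[ H_*(\Phi_\E,F_\E)\cong H_*(W,F)\otimes k[\pi]\otimes H_*(\Omega N) \]
is a free $k[\kappa]$-module. The fibration $\Phi_\E\to\wt M$ is pulled back from $\wt N$, on which $\kappa$ acts trivially. So $\kappa$ acts on its $E^2$ term $H_*(\wt M)\otimes H_*(\Omega N)$ through the first factor. Let $J\subset k[\kappa]$ be the annihilator of $H_*(\wt M)$, an ideal of finite codimension. Each $H_j(\Phi_\E)$ is killed by a power of $J$.

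As $\kappa$ is infinite, a free module has no non-zero finite dimensional submodule. Hence it has no non-zero element killed by a power of $J$. The map $H_*(\Phi_\E)\to H_*(\Phi_\E,F_\E)$ is therefore zero, and $H_{j+1}(\Phi_\E,F_\E)$ injects into $H_j(F_\E)$. The latter group vanishes for $j>d$. Since $\mu\neq 0$, the homology of $\Omega N$ vanishes in high degrees, and $\wt N$ is $k$-acyclic by (\ref{corner}). The first two conditions of (\ref{three}) now hold, so the third one fails. This is (b).
\end{proof}

\begin{corollary}\label{ell}
If $M$ is elliptic and $N$ is not monogenic over $\Q$, then $H_*(W,F;\Z)=0$ and $f$ is a homotopy fibration.
\end{corollary}
\begin{proof}
By Remark \ref{fields}, $N$ is not monogenic over any $\Fp$. The manifold $\wt M$ has finite Betti numbers, because its loop space does. Subgroups of virtually polycyclic groups are of type $FP_\infty$. So both alternatives of Theorem \ref{general}(3) are excluded, and the Milnor numbers vanish over every $\Fp$. We conclude by Proposition \ref{local}(3).
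\end{proof}

\section{The global structure for cone-like critical points}

Once the Milnor numbers are known to vanish, cone-like singularities can be simplified and gathered at one point. We follow the cut and paste scheme of \cite{AF,F2}, and we use three known results.
\begin{itemize}
\item If $x$ is cone-like and $m\geq 6$, then $B_x$ can be chosen so that $U_x$ is diffeomorphic to a ball, after rounding corners. This is due to King \cite{K}; see \cite[section 2.1]{F2}.
\item Suppose that the boundary of a ball $U$ is the union of $\partial V\times D^n$ and of a bundle over $\partial D^n$ with fiber $V$, glued along $\partial V\times\partial D^n$. Then the two projections extend, by a smoothed cone, to a map $U\to D^n$ with at most one critical point (\cite{Loo}; see \cite[section 2.1]{F2}).
\item If $V$ is a compact contractible smooth manifold of dimension $d\geq 6$ and $D^d\subset{\rm int}(V)$, then ${\rm Diff}_\partial(D^d)\to{\rm Diff}_\partial(V)$ is a weak equivalence. This is a theorem of Galatius and Randal-Williams \cite{GRW}.
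\end{itemize}

\begin{proposition}\label{cone}
Assume that the critical points are cone-like, that $d\geq 6$ and that $H_*(W,F;\Z)=0$. Then $f$ is homotopic to a smooth map with at most one critical point, and to the projection of a topological fiber bundle with fiber $F$.
\end{proposition}
\begin{proof}
We may assume that $F$ is connected, by Remark \ref{covers}. Adding small constants to $f$ near the critical points, we may also assume that the critical values are distinct. All the modifications below take place over $D$, relative to $\partial W$, so they preserve the homotopy class.

Choose each $U=U_x$ to be a ball, lying over a disk $D^n$. By Proposition \ref{local}(1), $V=V_x$ is acyclic. The complement of the singular fiber in $U$ is simply connected and fibers over the punctured disk with fiber $V$. So $\pi_1(V)$ is abelian and perfect, and $V$ is contractible.

Put $C=V-{\rm int}(D^d)$. By the theorem of Galatius and Randal-Williams, the $V$-bundle contained in $\partial U$ is the union of $C\times\partial D^n$ and of a $D^d$-bundle $E$ with trivialized boundary. The manifold $\Sigma=E\cup(S^{d-1}\times D^n)$ is homeomorphic to a sphere, by the Alexander trick. Glue $C\times D^n$ to one end of $\Sigma\times[0,1]$ along $S^{d-1}\times D^n$. This gives a cobordism between $\partial U$ and $\Sigma$. It is a simply connected $h$-cobordism, because $S^{d-1}\to C$ is a homotopy equivalence, and so it is a product.

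Hence, relative to its boundary, $U$ is the union of $C\times D^n$ and of a ball bounded by $\Sigma$. Replace $f$ by the projection on the first piece and by the smoothed cone on the second. We are reduced to the case where every $V_x$ is a disk.

Since $F$ is connected, the disks $V_x$ can be moved, along the arcs $A$ of section 2, to one and the same disk of $F$. Let $D'$ be a thin regular neighborhood of $A\cup\bigcup D_i$. This family of disks, together with the $U_x$, forms a submanifold $U'\subset f^{-1}(D')$. It is a boundary connected sum of balls, hence a ball. The closure of its complement is a product $(F-{\rm int}(D^d))\times D'$. Replacing $f$ on $U'$ by a smoothed cone leaves at most one critical point.

Finally, by the Alexander trick the $D^d$-bundle in $\partial U'$ is topologically trivial relative to its boundary. The resulting homeomorphism $\partial U'\to\partial(D^d\times D')$ extends over the balls. Composing this extension with the projection to $D'$, and keeping $f$ outside $U'$, we obtain a topological bundle projection.
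\end{proof}

\section{Maps into spheres and projective spaces}

For a monogenic target the argument of section 4 is not available. The homotopy fiber can still be built from $F$ by attaching copies of $(W,F)$, one for each cell of $\Omega N$, but they have to be attached one after another. This restricts the cup products of $M$.

Suppose that $N$ is simply connected and that $H^*(N;\Z)=\Z[x]/(x^{h+1})$, where $x$ has degree $a$. Put $\ell=n+a-2$, so that $\ell\geq 4$. Over every field the Eilenberg--Moore spectral sequence collapses for degree reasons and gives
\begin{equation}\label{series}
P_{\Omega N}(t)=\frac{1+t^{a-1}}{1-t^{\ell}} .
\end{equation}
Hence $\Omega N$ has the homotopy type of a complex $\Omega$ with one cell in each of the dimensions
\[ 0<a-1<\ell<\ell+a-1<2\ell<\cdots . \]
For $a\geq 3$ this is the minimal cell structure of a simply connected space with free homology. For $a=2$ one has $\Omega N\simeq S^1\times\Omega S^{n+1}$.

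\begin{proposition}\label{cup}
Let $N$ be as above. Let $\beta_1,\dots,\beta_s$ be cohomology classes of $M$ of positive degrees, with coefficients in local systems of $k$-vector spaces, and let $q$ be the sum of their degrees. If
\[ \left\lfloor \frac{s}{2}\right\rfloor\ell>q+m-2n+2, \]
then the cap product with $\beta_1\cdots\beta_s$ vanishes on $H_j(\Phi;\cL)$, for all large $j$ and every local system $\cL$ of $k$-vector spaces on $M$.
\end{proposition}
\begin{proof}
Denote the cells of $\Omega$ by $e_0,e_1,\dots$ and their dimensions by $p_0<p_1<\cdots$. Thus $p_{i+2}=p_i+\ell$. Put $\Omega_i=e_0\cup\dots\cup e_i$.

\begin{lemma}\label{cells}
The space $\Phi$ is weakly equivalent, over $M$, to an increasing union $W=\Phi_0\subset\Phi_1\subset\cdots$ such that
\[ H_*(\Phi_i,\Phi_{i-1};\cL)\cong H_*\bigl((W,F)\times(D^{p_i},\partial D^{p_i});\cL\bigr), \]
compatibly with cap products by classes of $M$.
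\end{lemma}
\begin{proof}
Use the map $D\times\Omega\to\Pi$ defined by the segments $\sigma_v$. We construct simply connected complexes $Y_0\subset Y_1\subset\cdots$, with $\partial D\times\Omega_i\subset Y_i$, and compatible maps $Y_i\to\Pi_0$ extending the given map on $\partial D\times\Omega_i$. We require that
\[ T_i=Y_i\cup_{\partial D\times\Omega_i}(D\times\Omega_i) \]
be contractible. Start with $Y_0=\partial D\times e_0$.

Given $Y_{i-1}$, the contractibility of $T_{i-1}$ and of $\Pi$ identifies the map $\wt H_j(Y_{i-1};\Z)\to\wt H_j(\Pi_0;\Z)$ with
\[ H_{j-n+1}(\Omega_{i-1};\Z)\to H_{j-n+1}(\Omega;\Z). \]
Therefore $Y_{i-1}\to\Pi_0$ is $(p_i+n-2)$-connected. In particular the cell $y\times e_i\to\Pi_0$ is homotopic, relative to its boundary, to a map into $Y_{i-1}$. Attach to $Y_{i-1}$ the cell $y\times e_i$ and a $(p_i+1)$-cell realizing this homotopy. The resulting complex $Y'_{i-1}$ deformation retracts onto $Y_{i-1}$.

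Set $Y_i=Y'_{i-1}\cup(\partial D\times\Omega_i)$, which adds one cell of dimension $p_i+n-1$. Since $D\times e_i$ deformation retracts onto $(y\times e_i)\cup(D\times\partial e_i)$, the space $T_i$ is contractible. This completes the induction. By the estimate on connectivity, $\bigcup Y_i\to\Pi_0$ is a weak equivalence.

Let $Z_i$ and $Z_i'$ be the pull-backs of the bundle $f^{-1}(N_0)\to N_0$ to $Y_i$ and $Y_i'$. Define
\[ \Phi_i=Z_i\cup_{\partial W\times\Omega_i}(W\times\Omega_i). \]
The map $\bigcup\Phi_i\to\Phi$ is a weak equivalence on the two pieces and on their intersection, hence a weak equivalence. The space $\Phi_{i-1}\cup Z'_{i-1}$ is equivalent to $\Phi_{i-1}$. We obtain $\Phi_i$ from it by attaching $W\times D^{p_i}$ along $(F\times D^{p_i})\cup(W\times\partial D^{p_i})$, and on this product the map to $M$ is the projection to $W$. The lemma follows by excision.
\end{proof}

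By Proposition \ref{local}(1), each $\beta_\nu$ acts as zero on $H_*(\Phi_i,\Phi_{i-1})$, with any local coefficients from $M$. So the cap product with $\beta_\nu$ sends a class of $\Phi_i$ to a class coming from $\Phi_{i-1}$. By Proposition \ref{local}(2), these relative groups are concentrated in the degrees from $p_i+n-1$ to $p_i+d+1$.

A class $u\in H_j(\Phi;\cL)$ therefore comes from $\Phi_i$, where $i$ is the largest index with $p_i\leq j-n+1$. For large $j$ we have $i\geq s$, and $(\beta_1\cdots\beta_s)\cap u$ comes from $\Phi_{i-s}$. If this class is non-zero, then
\[ j-q\leq p_{i-s}+d+1\leq (j-n+1)-\lfloor s/2\rfloor\ell+(m-n+1), \]
which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{targets}]
Let $f:M\to N$ have finitely many critical points.

(1) By Remark \ref{covers} the group $\pi_1(N)$ is finite, and we pass to universal covers. The Betti numbers of $\Omega M$ are bounded, by the formula (\ref{series}) for $M$. If $N$ were not monogenic over some $\Fp$, Theorem \ref{general}(2) would give $P_{\Omega N}\leq P_FP_{\Omega M}$. The Betti numbers of $\Omega N$ would be bounded, contrary to McCleary's theorem. Now apply Remark \ref{fields}.

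(2) Let $\E$ be the path fibration of $M$. As $M$ is aspherical, $F_\E$ is equivalent to a covering of $F$. If $N$ is not monogenic over $k$, Proposition \ref{fiber} gives $H_j(\Omega N)=0$ for $j>d$, and $\wt N$ is $k$-acyclic by (\ref{corner}). When $\wt N$ is not compact this applies to every field, and $\wt N$ is contractible.

When $\wt N$ is compact it is never $k$-acyclic, so $N$ is monogenic over every field. We show that this is impossible. After passing to finite covers, $M$ is oriented and $N$ is as in Proposition \ref{cup}. Let $\pi=\pi_1(M)$, and let $\theta\in H^m(M;k[\pi])$ be the Poincar\'e dual of the generator of $H_0(M;k[\pi])=k$.

Every cohomology class of $\pi$ of degree $m$ is the image, under a homomorphism of coefficients, of the $m$-th power of the Berstein class, which has degree one (see \cite{DR}). We apply Proposition \ref{cup} with $s=q=m$. This is allowed, since
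\[ \lfloor m/2\rfloor\ell\geq 2m-2>2m-2n+2. \]
Thus the cap product with $\theta$ vanishes on $H_*(\Phi;\cL)$ in high degrees.

Take for $\cL$ the module of all functions $\pi\to k$. By duality $H_i(M;\cL)\cong H^{m-i}(\wt M)$. This is zero for $i\neq m$, and for $i=m$ it is generated by the fundamental class with the constant coefficient $1$. The module $\cL\otimes k[\pi]$ is free, so $H_*(M;\cL\otimes k[\pi])$ is $\cL$, in degree zero. The cap product of $\theta$ with the generator above is the constant function $1\neq 0$.

With either coefficients, the spectral sequence of $\Omega N\to\Phi\to M$ has a single column. Hence the cap product with $\theta$ on $H_{m+j}(\Phi;\cL)$ is the injective map
\[ H_m(M;\cL)\otimes H_j(\Omega N)\to H_0(M;\cL\otimes k[\pi])\otimes H_j(\Omega N). \]
By (\ref{series}) it is non-zero for arbitrarily large $j$, a contradiction.

(3) Lift $f$ to $\wt N$. By (1) we may assume that $N$ is as in Proposition \ref{cup}. The condition $n\geq 7$ gives $\ell\geq 8$, because $n$ is even when $a=2$. Take $k=\Q$.

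The minimal model of $N$ is generated by $x$ and, if $a$ is even, by one more element of odd degree. As $\CP^r$ is formal, $f$ is represented by a homomorphism from this model to $H^*(\CP^r;\Q)$, which kills the elements of odd degree. It also kills $x$, since $(f^*x)^{h+1}=0$ and $(h+1)a\leq 2n\leq 2r$. Thus $f$ is rationally null-homotopic, and $H^*(\Phi)$ is the free $H^*(\CP^r)$-module on $H^*(\Omega N)$.

The $r$-th power of the generator of $H^2(\CP^r)$ therefore acts non-trivially on $H_j(\Phi)$ for arbitrarily large $j$. This contradicts Proposition \ref{cup} for $s=r$ and $q=m=2r$, since $\lfloor r/2\rfloor\ell\geq 4r-4>4r-2n+2$.
\end{proof}

\begin{corollary}
Let $M^m$ be a closed symplectic manifold and let $n$ be odd, with $5\leq n<m$. If $H^n(M;\Q)=0$, then $\varphi(M,S^n)=\infty$.
\end{corollary}
\begin{proof}
The algebra $H^*(\Omega S^n;\Q)$ is generated by one class, which transgresses into $H^n(M;\Q)=0$. So the spectral sequence of $\Phi\to M$ collapses. As $\ell=2n-2\geq 8$, the last argument applies to the top power of the symplectic class.
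\end{proof}

\section{Remarks on the remaining cases}

\begin{remark}
For monogenic targets we obtain only necessary conditions for the finiteness of $\varphi$. Proposition \ref{cup} gives no information when $M$ is a sphere, and we do not compute $\varphi(S^m,S^n)$.
\end{remark}

\begin{remark}
Theorem \ref{main}(1) holds for arbitrary isolated critical points, but our proof of part (2) needs them to be cone-like. Funar \cite{F2} asks whether a finite $\varphi(M,N)$ always comes with a map having finitely many critical points, all cone-like. A positive answer would give $\varphi(M,N)\in\{0,1,\infty\}$ for all the pairs of Theorem \ref{main} with $m-n\geq 6$.
\end{remark}

\begin{remark}
The analogue of alternative (b) of Theorem \ref{general}(3) occurs for $n=2$, in the examples of \cite{DPS}. We do not know whether it occurs for $n\geq 3$. By our results, a map from an aspherical manifold with non-zero Milnor numbers over $k$ would have an aspherical target and a kernel which is not $FP_\infty$ over $k$.
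\end{remark}

\end{document}
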